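\documentclass[reqno,12pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ZpZ}{\ZZ/p\ZZ}
\newcommand{\ZmZ}{\ZZ/m\ZZ}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\leng}{length}
\DeclareMathOperator{\str}{st}

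\title[Metacyclic quotients via truncated exponentiation]{Stringy motives of wild-by-tame metacyclic quotients via truncated exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Tavernier and Yasuda for the stringy motive of a linear quotient by $\ZpZ\rtimes\ZmZ$ in characteristic $p$. One pair of equations describes all torsors over $k((t))$, and one polynomial matrix diagonalises all their tuning modules. This gives the $\vv$-function of an arbitrary representation on tame, connected and non-connected torsors at once. We also correct the closed expression for the dimension of the space of torsors with a given ramification jump.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent For a finite group $G\subset SL_d(\CC)$, the Euler characteristic of a crepant resolution of $\CC^d/G$ counts the conjugacy classes of $G$. This theorem of Batyrev \cite{Bat} was lifted to a motivic identity by Denef and Loeser \cite{DL}. When the characteristic divides $\#G$, Yasuda \cite{Y24} showed that the sum over conjugacy classes has to be replaced by an integral over the infinite-dimensional space $\Delta_G$ of $G$-torsors over $k((t))$. The integral was evaluated for $\ZpZ$ in \cite{Y14}, and for $\ZpZ\rtimes\ZmZ$ by Tavernier and Yasuda \cite{TY}. The purpose of this paper is to give a simpler proof of the latter result.

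Throughout, $k$ is algebraically closed of characteristic $p>0$, the integer $m\geq1$ is prime to $p$, and
\[
G=\langle \sigma,\tau \mid \sigma^p=\tau^m=1,\ \tau\sigma\tau^{-1}=\sigma^a\rangle,
\qquad a\in\FF_p^\times,\quad a^m=1.
\]
We fix a primitive $m$-th root of unity $\zeta\in k$ and an integer $h$ with $a=\zeta^{-h}$.

\subsection{$\vv$-functions}
For $0\leq\gamma<m$, write $\gamma/m=\gamma^\dagger/m_\gamma$ in lowest terms. Let $\Delta_{G,\gamma}(s)\subset\Delta_G$ be the locus of torsors that have ramification jump $s$ and whose quotient by $\sigma$ is the Kummer torsor $y^m=t^\gamma$, with $\tau$ acting by $y\mapsto\zeta y$. Tame torsors are given the jump $0$. We shall see that the positive jumps occurring for a given $\gamma$ form the set
\[
\ZZ_\gamma=\{s>0 : p\nmid s,\ s\equiv h\gamma^\dagger \bmod m_\gamma\}.
\]
Let $V$ be any $d$-dimensional representation of $G$ over $k$, and put $\delta=\sigma-1$. By Lemma \ref{lem:basis}, there are a basis $e_1,\dots,e_d$ of $V$ and integers $b_i$ and $0\leq j_i<p$ with
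\begin{equation}\label{eq:basis}
\tau e_i=\zeta^{b_i}e_i,\qquad \ker\delta^j=\langle e_i : j_i<j\rangle\quad(j\geq0).
\end{equation}
The function $\vv_V$ that enters the integral is determined by these integers.

\begin{thm}[Theorem \ref{thm:v}]
For $s\in\ZZ_\gamma\cup\{0\}$, the function $\vv_V$ is constant on $\Delta_{G,\gamma}(s)$, with value
\begin{equation}\label{eq:v}
\vv_{V,\gamma}(s)=\sum_{i=1}^d\left(\frac{b_i\gamma}{m}+\left\lceil\frac{j_is}{m_\gamma p}-\frac{b_i\gamma}{m}\right\rceil\right).
\end{equation}
\end{thm}

\noindent This contains the several cases of \cite[\S4]{TY}; see Remark \ref{rem:compare}. Other wild $\vv$-functions have been determined for permutation representations \cite{WY}, for cyclic $p$-groups \cite{Y14,TaY}, and for certain extensions by tame abelian groups \cite{Yam,Fan}.

\subsection{The wild McKay correspondence}
Call $V$ \emph{small} if no element $g\neq1$ of $G$ fixes a hyperplane pointwise. For small $V$, the wild McKay correspondence \cite[Thm.~1.3]{Y24} states that the stringy motive of the quotient is
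\begin{equation}\label{eq:mckay}
M_{\str}(V/G)=\int_{\Delta_G}\LL^{d-\vv_V}.
\end{equation}
This general identity is the starting point both of \cite{TY} and of the present paper. The problem is to evaluate its right-hand side. Put $D_V=\sum_\lambda d_\lambda(d_\lambda-1)/2$, where the $d_\lambda$ are the sizes of the Jordan blocks of $\sigma$. These are also the dimensions of the indecomposable summands of $V$ (Remark \ref{rem:jordan}).

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
If $D_V\geq p$, then $\int_{\Delta_G}\LL^{d-\vv_V}$ equals
\begin{equation}\label{eq:main}
\sum_{\gamma=0}^{m-1}\LL^{d-\age(\tau^\gamma)}
+\frac{(\LL-1)\LL^{d-1}}{1-\LL^{p-1-D_V}}
\sum_{\gamma=0}^{m-1}\ \sum_{\substack{s\in\ZZ_\gamma\\ s<m_\gamma p}}
\LL^{\dim\Delta_{G,\gamma}(s)-\vv_{V,\gamma}(s)},
\end{equation}
where
\begin{equation}\label{eq:dim}
\dim\Delta_{G,\gamma}(s)=\left\lceil\frac{(p-1)s}{m_\gamma p}\right\rceil.
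\end{equation}
If moreover $V$ is small, then \eqref{eq:main} is $M_{\str}(V/G)$.
\end{thm}

\begin{cor}[Corollary \ref{cor:euler}]
If $V$ is small and $D_V\geq p$, then the stringy Euler number of $V/G$ is $mD_V/(D_V-p+1)$.
\end{cor}

\noindent These are \cite[Thm.~1.2 and Prop.~1.3]{TY}. Three points should be noted when comparing the statements.
\begin{enumerate}
\item In \cite{TY}, smallness is left implicit in the use of \eqref{eq:mckay}. We evaluate the integral without it, but it cannot be omitted from the assertion about the variety. Indeed, if $a=1$ and $\tau$ is a pseudo-reflection of order $m>1$, then $V/G\cong V/\langle\sigma\rangle$, while the two predicted Euler numbers differ by the factor $m$.
\item Our labels $\gamma$ differ from those of \cite{TY} by a permutation preserving $m_\gamma$, which does not affect the sums. For $\ZZ_\gamma$ to be the set of jumps, its defining congruence must be read modulo $m_\gamma$, as it is in the examples of \cite[\S5.2]{TY}.
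\item By \cite[Prop.~3.8]{TY}, and also by our proof, $\dim\Delta_{G,\gamma}(s)$ is the number of elements of $\ZZ_\gamma$ up to $s$. The closed expression given there for this number can be too large. For the dihedral group with $p=5$, $m=2$, and for $\gamma=1$, $s=7$, it gives $4$, whereas the elements are $1,3,7$. Formula \eqref{eq:dim} corrects this.
\end{enumerate}

\subsection{The method and earlier work}
The proof in \cite{TY} classifies the indecomposable representations using the Brauer tree. It takes a normal form and a parameter space for connected torsors from Pries \cite{Pr} and Obus--Pries \cite{OP}, and computes $\vv_V$ for indecomposable $V$ on these torsors. The remaining cases are reached through the additivity and convertibility of $\vv$-functions \cite{WY}, and the tame classes are counted by a theorem of Suzuki.

We need none of these steps. Instead we place $G$ inside a connected group $B=\Ga\rtimes\Gm$. By Hilbert's Theorem 90, every $G$-torsor embeds in $B$. On $B$ there are $d$ evident equivariant maps to $V$, namely $(y,z)\mapsto y^{b_i}\sigma^ze_i$. After scaling by powers of $t$, they restrict to a basis of the tuning module of each torsor.

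The polynomial $\sigma^z$ is a known device: it appears in Serre's work on saturation \cite{Se94} and, as truncated exponentiation, in the work of Byott and Elder \cite{BE}. The classification of torsors is reproved here but is not new in substance. Besides \cite{Pr,OP}, see Dalawat \cite{Da} and the twisted Artin--Schreier theory of Seguin \cite{Seg} for $m=p-1$. From \cite{Y14,TY} we keep the stratification by the jump, the final geometric series, and the observation that the powers of an Artin--Schreier generator have incongruent valuations. Weighted blow-ups offer another approach to quotients by group schemes of order $p$ \cite{PY,FL}; we do not use them.

\subsection{Structure}
Section \ref{sec:reps} contains the linear algebra and Section \ref{sec:torsors} lists the torsors. The $\vv$-function is computed in Section \ref{sec:v}. In Section \ref{sec:stringy} we sum the series and test the result against Serre's mass formula.

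\subsection{Notation}
We write $K=k((t))$, $\OO_K=k[[t]]$ and $\wp(z)=z^p-z$. The valuation $\ord$ on $\overline K$ is normalised by $\ord t=1$, and a root $t^{1/m}$ is fixed. The order of a vector in $V\otimes_k\overline K$ is the least order of its coordinates in a $k$-basis of $V$. It does not depend on the basis. Ages are taken with respect to $\zeta$, so $\age(\tau^\gamma)$ is the sum of the fractional parts of the numbers $b_i\gamma/m$.

Classes of varieties lie in the completed modified Grothendieck ring recalled in \cite[\S5.1]{TY}, with an $m$-th root of $\LL=[\AAA^1]$ adjoined. By the definition of this ring, a morphism that is bijective on geometric points preserves classes, a quotient of $\AAA^n$ by a finite linear group has class $\LL^n$, and $\LL^{-n}\to0$ as $n\to\infty$.

\section{Representations of $G$}\label{sec:reps}

\noindent We need two facts about $V$. Both rest on the equality $\delta^p=\sigma^p-1=0$.

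\begin{lem}\label{lem:basis}
There is a basis of $V$ satisfying \eqref{eq:basis}, and any such basis has $\sum_ij_i=D_V$.
\end{lem}

\begin{proof}
The operator $\tau\delta\tau^{-1}=\sigma^a-1$ is $\delta$ times a unit of $k[\delta]$, so $\tau$ preserves each $\ker\delta^j$. Since $\tau$ is diagonalisable, an eigenbasis of $\ker\delta^j$ extends to one of $\ker\delta^{j+1}$. Give the new vectors the label $j_i=j$. Their number is the number of $\lambda$ with $d_\lambda>j$, so $\sum_ij_i=\sum_\lambda\bigl(0+1+\dots+(d_\lambda-1)\bigr)=D_V$.
\end{proof}

\begin{lem}\label{lem:exp}
The polynomial $\sigma^z:=\sum_{j=0}^{p-1}\binom zj\delta^j\in\operatorname{End}(V)[z]$ satisfies
\[
\sigma^{z+1}=\sigma\,\sigma^z,\qquad \sigma^{az}\tau=\tau\,\sigma^z,\qquad \det\sigma^z=1.
\]
\end{lem}

\begin{proof}
For $z\in\FF_p$, the binomial theorem shows that $\sigma^z$ is the usual power of $\sigma$. The first two identities therefore hold at $p$ points, and both sides have degree less than $p$. The third holds because $\sigma^z$ is unipotent.
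\end{proof}

\begin{rem}\label{rem:jordan}
This remark serves only to match our notation with that of \cite{TY}. The coefficient $N=\delta-\delta^2/2+\cdots$ of $z$ in $\sigma^z$ satisfies $\tau N=aN\tau$ and $k[N]=k[\delta]$. A Jordan basis for $N$ is generated by bases of complements to $\ker N^j+N\ker N^{j+2}$ in $\ker N^{j+1}$. These two spaces are $\tau$-stable, so the generators can be chosen to be eigenvectors of $\tau$. Each Jordan chain then spans a subrepresentation on which $\sigma$ has a single Jordan block. Hence the $d_\lambda$ are the dimensions of the indecomposable summands of $V$.
\end{rem}

\section{The space of $G$-torsors}\label{sec:torsors}

\subsection{Equations for the torsors}
For $0\leq\gamma<m$, put $u=t^{1/m_\gamma}$ and $F_\gamma=t^{-h\gamma/m}K$. Thus $F_\gamma$ consists of the Laurent series $\sum c_su^{-s}\in k((u))$ supported on $s\equiv h\gamma^\dagger \bmod m_\gamma$. It contains the space of \emph{representative polynomials} $RP_\gamma=\bigoplus_{s\in\ZZ_\gamma}ku^{-s}$. Since $a^p=a$, we have $ph\equiv h\bmod m$, and so
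\begin{equation}\label{eq:class}
s\equiv h\gamma^\dagger \bmod m_\gamma\iff ps\equiv h\gamma^\dagger \bmod m_\gamma .
\end{equation}
For $f\in F_\gamma$, let $T_{\gamma,f}$ be the $K$-scheme
\begin{equation}\label{eq:torsor}
y^m=t^\gamma,\qquad y^h\wp(z)=t^{h\gamma/m}f,
\end{equation}
with $G$ acting on points by $\sigma(y,z)=(y,z+1)$ and $\tau(y,z)=(\zeta y,az)$.

\begin{prop}\label{prop:torsors}
Each $T_{\gamma,f}$ is a $G$-torsor. Every $G$-torsor over $K$ is isomorphic to $T_{\gamma,f}$ for a unique $\gamma$ and some $f\in RP_\gamma$, and the possible $f$ form one orbit under multiplication by $\langle a\rangle$.
\end{prop}

\begin{proof}
Let $B$ be the variety $\Gm\times\AAA^1$ with the group law
\[
(y,z)(y',z')=(yy',\,z+y^{-h}z').
\]
Embed $G$ in $B$ by $\sigma=(1,1)$ and $\tau=(\zeta,0)$. The map $(y,z)\mapsto(y^m,y^h\wp(z))$ is finite \'etale of degree $mp$ and invariant under left multiplication by $G$. It therefore identifies $G\backslash B$ with $\Gm\times\AAA^1$. Its fibre over $(t^\gamma,t^{h\gamma/m}f)$ is $T_{\gamma,f}$, which is thus a torsor.

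Taking fibres gives a bijection from the set of $B(K)$-orbits in $(G\backslash B)(K)$ to the kernel of $H^1(K,G)\to H^1(K,B)$ \cite[I, \S5.4, Cor.~1]{SeGC}. As $B$ is an extension of $\Gm$ by $\Ga$, the set $H^1(K,B)$ is trivial by Hilbert's Theorem 90. So the orbits classify all $G$-torsors.

An element $(y',z')\in B(K)$ multiplies the first coordinate of $G\backslash B$ by $y'^m$. This coordinate can therefore be made equal to $t^\gamma$ for exactly one $\gamma$. The elements that preserve it are those with $y'^m=1$, and they act by
\[
f\longmapsto y'^h\bigl(f+\wp(t^{-h\gamma/m}z')\bigr).
\]
Here $y'^h$ runs through $\langle a\rangle$ and $t^{-h\gamma/m}z'$ runs through $F_\gamma$.

It remains to check that $F_\gamma=RP_\gamma\oplus\wp(F_\gamma)$. By \eqref{eq:class}, the following reductions stay inside $F_\gamma$. A series $g$ of positive order equals $\wp(-g-g^p-g^{p^2}-\cdots)$, a constant lies in $\wp(k)$, and $cu^{-ps}=c^{1/p}u^{-s}+\wp(c^{1/p}u^{-s})$. Hence the two subgroups generate $F_\gamma$. Their intersection is zero because a pole of an element of $\wp(F_\gamma)$ has order in $u$ divisible by $p$.
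\end{proof}

\noindent Let $f\in RP_\gamma$ have degree $s$ in $u^{-1}$, and choose $\beta\in\overline K$ with $\wp(\beta)=f$. If $f=0$, we take $s=0$ and $\beta=0$. Then
\begin{equation}\label{eq:point}
P=(t^{\gamma/m},\beta)\in T_{\gamma,f}(\overline K)
\end{equation}
has residue field $k((u))(\beta)$, which is tame over $K$ if $s=0$. If $s>0$, then $\ord\beta=-s/(m_\gamma p)$, and the residue field is an Artin--Schreier extension of $k((u))$ with ramification jump $s$ \cite[IV, \S2, Ex.~5]{SeLF}. Lower numbering is compatible with subgroups, so $s$ is also the positive lower jump over $K$, that is, the jump of the torsor.

\subsection{The strata}
We recall what $\Delta_G$ is from \cite[Thm.~1.1 and \S4]{ToY}. It is a countable disjoint union of $k$-varieties whose points over an algebraically closed field $k'\supset k$ are the isomorphism classes of $G$-torsors over $k'((t))$. If $R$ is a finitely generated $k$-algebra, a torsor over $R((t))$ induces a map on geometric points from $\spec R$ to $\Delta_G$. This map becomes a morphism on a surjective cover of finite type, so its graph is constructible.

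\begin{cor}\label{cor:strata}
The space $\Delta_G$ is the disjoint union of the constructible sets $\Delta_{G,\gamma}(s)$ with $0\leq\gamma<m$ and $s\in\ZZ_\gamma\cup\{0\}$. Each $\Delta_{G,\gamma}(0)$ is a point. For $s\in\ZZ_\gamma$, the dimension $n$ of $\Delta_{G,\gamma}(s)$ is given by \eqref{eq:dim}, and its class is $(\LL-1)\LL^{n-1}$.
\end{cor}

\begin{proof}
Proposition \ref{prop:torsors} holds over every $k'$. So the geometric points of $\Delta_{G,\gamma}(s)$ correspond to the $\langle a\rangle$-orbits of representative polynomials of degree $s$. For $s=0$ there is only $f=0$. For $s\in\ZZ_\gamma$, these polynomials form $\AAA^n\setminus\AAA^{n-1}$, where $n=\#\{e\in\ZZ_\gamma:e\leq s\}$. The equations \eqref{eq:torsor} define a family of torsors over this variety. Hence the bijection
\[
(\AAA^n\setminus\AAA^{n-1})/\langle a\rangle\longrightarrow\Delta_{G,\gamma}(s)
\]
has a constructible graph. The graph projects bijectively to both sides, so $\Delta_{G,\gamma}(s)$ is constructible, of dimension $n$ and class $\LL^n-\LL^{n-1}$.

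To find $n$, consider the residue class of $s$ modulo $m_\gamma$. By \eqref{eq:class}, its multiples of $p$ in $(0,s]$ correspond to its members in $(0,s/p]$. So $n$ is the number of its members $s,s-m_\gamma,s-2m_\gamma,\dots$ that exceed $s/p$, which is $\lceil(s-s/p)/m_\gamma\rceil$.
\end{proof}

\section{The $\vv$-function of a representation}\label{sec:v}

\noindent Let $T=\spec M$ be a $G$-torsor over $K$, and let $\OO_M$ be the integral closure of $\OO_K$ in $M$. We regard the elements of $V\otimes_kM$ as maps $T\to V$. Such a map lies in $V\otimes\OO_M$ exactly when its values on $T(\overline K)$ have non-negative order.

\begin{defi}[see \cite{WY}]
The \emph{tuning module} $\Xi$ is the $\OO_K$-module of $G$-equivariant maps in $V\otimes\OO_M$, and
\[
\vv_V(T)=\frac1{\#G}\leng_{\OO_K}\frac{V\otimes\OO_M}{\OO_M\cdot\Xi}.
\]
\end{defi}

\noindent Given an $\OO_K$-basis of $\Xi$ consisting of $d$ maps, the length above is the order of the norm from $M$ to $K$ of their determinant. Thus $\vv_V(T)$ is the mean order of this determinant over the $\#G$ points of $T(\overline K)$.

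\begin{thm}\label{thm:v}
For $s\in\ZZ_\gamma\cup\{0\}$, the function $\vv_V$ takes the value \eqref{eq:v} at every point of $\Delta_{G,\gamma}(s)$.
\end{thm}

\begin{proof}
After extending $k$ if necessary, the point is $T_{\gamma,f}=\spec M$ with $f\in RP_\gamma$ of degree $s$. Define
\[
\xi_i(y,z)=y^{b_i}\sigma^ze_i\qquad(1\leq i\leq d).
\]
These maps are equivariant, since Lemma \ref{lem:exp} gives
\[
\xi_i(y,z+1)=\sigma\xi_i(y,z),\qquad
\xi_i(\zeta y,az)=y^{b_i}\sigma^{az}\tau e_i=\tau\xi_i(y,z).
\]
Their determinant is $\prod_iy^{b_i}$, a unit of $M$. So every element of $V\otimes M$ is uniquely of the form $\xi=\sum_i c_i\xi_i$ with $c_i\in M$, and it is equivariant exactly when all $c_i$ lie in $M^G=K$.

Let $\xi$ be equivariant. As $G$ is transitive on $T_{\gamma,f}(\overline K)$, we have $\xi\in\Xi$ if and only if $\ord\xi(P)\geq0$ at the point \eqref{eq:point}. There,
\[
\xi(P)=\sigma^\beta w=\sum_{j=0}^{p-1}\binom\beta j\delta^jw,
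\qquad w=\sum_iw_ie_i,\quad w_i=c_it^{b_i\gamma/m}\in k((u)).
\]
Put $x=s/(m_\gamma p)$. We claim that
\begin{equation}\label{eq:key}
\ord\xi(P)=\min_i\,(\ord w_i-j_ix).
\end{equation}
If $s=0$, then $\xi(P)=w$ and this is clear. If $s>0$, then $\binom\beta j$ has order $-jx$. Since $p\nmid s$, these $p$ orders are distinct modulo the value group $\frac1{m_\gamma}\ZZ$ of $k((u))$. The non-zero terms of the sum therefore have distinct orders, and
\[
\ord\xi(P)=\min_j\,(\ord\delta^jw-jx).
\]
By \eqref{eq:basis}, $\delta^j$ kills the $e_i$ with $j_i<j$ and sends the others to linearly independent vectors of $V$. Hence $\ord\delta^jw=\min\{\ord w_i: j_i\geq j\}$, and \eqref{eq:key} follows.

By \eqref{eq:key}, $\xi$ lies in $\Xi$ if and only if $\ord c_i\geq n_i:=\lceil j_ix-b_i\gamma/m\rceil$ for all $i$. So the maps $t^{n_i}\xi_i$ form a basis of $\Xi$. Their determinant $\prod_it^{n_i}y^{b_i}$ has order $\sum_i(n_i+b_i\gamma/m)$ at every point, and this is \eqref{eq:v}.
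\end{proof}

\begin{rem}\label{rem:compare}
If $V$ is indecomposable, the Jordan chain of Remark \ref{rem:jordan} has one vector with each label $0\leq j<d$. Its eigenvalue is $\zeta^{b+hj}$, where $\zeta^b$ is the eigenvalue of $\tau$ on $\ker\delta$. For $s\in\ZZ_\gamma$, let $0\leq i<m_\gamma$ satisfy $i-sj\equiv b\gamma^\dagger\bmod m_\gamma$. The corresponding term of \eqref{eq:v} is then $i/m_\gamma+\lceil(js-ip)/(m_\gamma p)\rceil$, which is the form found in \cite[\S4.3]{TY}.
\end{rem}

\section{Stringy motives}\label{sec:stringy}

\subsection{Evaluation of the integral}
The integral $\int_{\Delta_G}\LL^{d-\vv_V}$ is the sum of the terms $[C]\LL^{d-\vv_V(C)}$, taken over a countable partition of $\Delta_G$ into constructible sets $C$ on which $\vv_V$ is constant.

\begin{thm}\label{thm:main}
If $D_V\geq p$, then $\int_{\Delta_G}\LL^{d-\vv_V}$ converges to \eqref{eq:main}. If moreover $V$ is small, this is $M_{\str}(V/G)$.
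\end{thm}

\begin{proof}
Formula \eqref{eq:v} gives $\vv_{V,\gamma}(0)=\age(\tau^\gamma)$. By Corollary \ref{cor:strata} and Theorem \ref{thm:v}, the integral is therefore
\[
\sum_{\gamma=0}^{m-1}\LL^{d-\age(\tau^\gamma)}
+(\LL-1)\LL^{d-1}\sum_{\gamma=0}^{m-1}\sum_{s\in\ZZ_\gamma}
\LL^{\dim\Delta_{G,\gamma}(s)-\vv_{V,\gamma}(s)}.
\]
The set $\ZZ_\gamma$ is the disjoint union of the arithmetic progressions of difference $m_\gamma p$ that start at its elements $s<m_\gamma p$. One step along a progression adds $p-1$ to \eqref{eq:dim} and $\sum_ij_i=D_V$ to \eqref{eq:v}. Each progression thus contributes a geometric series of ratio $\LL^{p-1-D_V}$, which converges because $D_V\geq p$. Summing these series gives \eqref{eq:main}. The last assertion is \eqref{eq:mckay}.
\end{proof}

\noindent The \emph{stringy Euler number} $e_{\str}(V/G)$ is the value of the rational function \eqref{eq:main} at $\LL^{1/m}=1$.

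\begin{cor}\label{cor:euler}
If $V$ is small and $D_V\geq p$, then
\[
e_{\str}(V/G)=m+\frac{m(p-1)}{D_V-p+1}=\frac{mD_V}{D_V-p+1}.
\]
\end{cor}

\begin{proof}
A residue class modulo $m_\gamma$ has $p$ members in $[1,m_\gamma p]$, exactly one of which is divisible by $p$. So the double sum in \eqref{eq:main} has $m(p-1)$ terms. The factor in front of it takes the value $1/(D_V-p+1)$.
\end{proof}

\subsection{Stringy motives for the affine group of $\FF_p$}
We end with a check on \eqref{eq:v} and \eqref{eq:dim}. Take $m=p-1$ and $h=1$, so that $G$ is the group of affine transformations of $\FF_p$. Let $V$ be two copies of the space of functions $\FF_p\to k$. The monomials of degree $j<p$ give a basis as in \eqref{eq:basis}, with $b_i=j_i=j$.

The map $(\gamma,s)\mapsto r=ms/m_\gamma$ identifies the wild strata with the positive integers prime to $p$, and $r\equiv\gamma\bmod m$. The stratum labelled $r$ has dimension $\lfloor r/p\rfloor+1$, and on it
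\[
\vv_V=2\sum_{j=0}^{p-1}\left(\frac{jr}{p-1}-\left\lfloor\frac{jr}{p}\right\rfloor\right)=pr-(p-1)(r-1)=r+p-1.
\]
As $r$ runs through the positive integers prime to $p$, the number $r-\lfloor r/p\rfloor$ takes each positive integer value once. The wild torsors therefore contribute
\[
(\LL-1)\LL^{p+1}\sum_{n\geq1}\LL^{-n}=\LL^{2p}\cdot\LL^{1-p}.
\]
These torsors correspond to the separable field extensions of $K$ of degree $p$, and $\vv_V$ is the discriminant exponent \cite[Thm.~4.8]{WY}. The factor $\LL^{1-p}$ is thus the value required by the motivic form of Serre's mass formula \cite{Ymass}. For $p=3$, adding the two tame terms gives $M_{\str}(V/S_3)=\LL^6+\LL^5+\LL^4$, in agreement with \cite[\S5.2]{TY}.

\end{document}
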